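\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cc}{\mathbf{c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Spectral localisation for $\GSp(4)$]{A short proof of spectral localisation in the Kuznetsov formula for $\GSp(4)$}
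\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the spectral localisation theorem of Comtat, Lesesvre and Man, which describes the decay, the exact size and the non-tempered amplification of the spectral transform in the Kuznetsov formula for $\GSp(4)$. The original proof tracks cancellations among the residues of a four-fold Mellin--Barnes integral. We use the differential equations of the Whittaker function instead. A three-term recursion gives the required uniformity in the spectral parameter, and the maximum principle handles the walls of the Weyl chamber.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Families and the spectral transform}

Many questions about automorphic forms become accessible after averaging over a family, and Kuznetsov formulas are among the main ways of computing such averages. Schematically, they read
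\[
\sum_{\varpi} \frac{\overline{A_\varpi(M)}A_\varpi(N)}{\|\varpi\|^2}\,|I(\mu(\varpi))|^2+(\text{continuous spectrum})
=\delta_{M=N}\|F\|^2+(\text{Kloosterman sums}).
\]
Here $A_\varpi(M)$ are the Fourier coefficients of the cusp form $\varpi$, and $\mu(\varpi)$ is its spectral parameter. The \emph{spectral transform} $I(\mu)$ is the integral of a test function $F$ against the Whittaker function of parameter $\mu$. To know which family is being averaged, one has to know where $I(\mu)$ is large, and how large it is there.

For $\GSp(4)$ this is answered by the spectral localisation theorem of Comtat, Lesesvre and Man \cite[Theorem 4.1]{clm}. It is the main technical theorem of their paper. Combined with their bounds on the arithmetic side, it gives their Weyl law, density theorem, large sieve inequalities and results on $L$-functions. The purpose of this paper is to prove that theorem in a simpler way. We do not revisit the arithmetic side.

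\subsection{Main result}

Fix a nonzero smooth function $f:\R_+\to[0,1]$ of compact support. For $0\le\tau_1\le\tau_2$ and $X_1,X_2\ge1$, put
\begin{align*}
F(y)&=f(X_1y_1)f(X_2y_2)\,y_1^{i(\tau_1+\tau_2)}y_2^{i\tau_2},\\
I(\mu)&=\int_{\R_+^2}\widetilde W_\mu(y)F(y)\,y_1^{-4}y_2^{-3}\,\frac{dy_1dy_2}{y_1y_2},
\end{align*}
where $\widetilde W_\mu$ is the normalised Whittaker function \eqref{eq:normalised}. We call $\mu\in\C^2$ \emph{admissible} if it satisfies the standing assumptions of \cite{clm}:
\[
0\le\Im\mu_1\le\Im\mu_2,\qquad R(\mu):=\max_j|\Re\mu_j|\le\tfrac9{22},\qquad \mu\in i\R^2\ \text{ or }\ \mu_2=-\overline{\mu_1}.
\]
The expected size of the transform is
\[
\mathcal C(\mu)=\big((1+|\mu_1|)(1+|\mu_2|)(1+|\mu_1+\mu_2|)(1+|\mu_2-\mu_1|)\big)^{-1/2}.
\]

\begin{thm}[Spectral localisation]\label{thm:main}
Fix $A\ge1$ and $\varepsilon>0$. There is a constant $c>0$, depending only on $f$, such that the following statements hold for all admissible $\mu$.
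\begin{enumerate}[label=\textup{(\Alph*)}]
\item \textbf{Decay.} If $X_1=X_2=1$, then
\[
|I(\mu)|\ll\big(1+|\Im\mu_1-\tau_1|+|\Im\mu_2-\tau_2|\big)^{-A}\,\mathcal C(\mu).
\]
\item \textbf{Localisation.} Let $X_1=X_2=1$, and let $\tau_1$ and $\tau_2-\tau_1$ be sufficiently large. If $|\Im\mu_j-\tau_j|\le c$ for $j=1,2$, then
\[
|I(\mu)|\asymp\mathcal C(\mu).
\]
\item \textbf{Amplification.} Let $X_2$ and $\tau_1=\tau_2=T$ be sufficiently large, with $X_1\ll T^A$. If $R(\mu)\ge\varepsilon$ and $|\Im\mu_j-T|\le c$ for $j=1,2$, then
\[
|I(\mu)|\asymp X_1^2X_2^{3/2+R(\mu)}\,\mathcal C(\mu).
\]
\end{enumerate}
\end{thm}

\begin{rk}
Implied constants and thresholds depend only on the fixed data: on $f$ and $A$, and in (C) also on $\varepsilon$ and the constant in $X_1\ll T^A$. The hypothesis $\tau_2\gg_A1$ of \cite{clm} is not needed for (A).
\end{rk}

\subsection{Earlier work and method}

The test function and the shape of the theorem go back to Blomer's work on $\GL(3)$ \cite{blomer}, where the Mellin transform of the Whittaker function is a quotient of $\Gamma$-functions. For $\GSp(4)$ it involves a ${}_3F_2$ at $1$, by Ishii \cite{ishii}, so the proof in \cite{clm} starts from a four-fold integral of Ishii and Moriyama \cite{im}. After a first round of cancellations, moving the contours produces $32$ quadruple series of residues. Sixteen cancel after reindexing, and eight more cancel by Gauss's summation formula. The last eight are then estimated, with separate arguments for small, well-spaced, closely spaced and degenerate parameters.

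We never produce the terms that cancel. The Whittaker function solves a system of differential equations with eight independent solutions, so it is a combination of eight power series, and its functional equation determines the coefficients. This expansion is due to Hashizume \cite[Theorem 7.8]{hashizume}, following Harish-Chandra's treatment of spherical functions \cite{hc}. We include a proof along their lines, which is short because only parameters of small real part are needed. The theorem then follows from three observations.
\begin{itemize}
\item The divisors in the recursion for the power series have real part bounded below, whatever $\Im\mu$ is. So the series converge uniformly in $\mu$ (Lemma \ref{lem:series}).
\item The coefficient of a series can be large only if that series oscillates at a frequency far from that of $F$ (Lemma \ref{lem:weyl}).
\item Before normalisation the transform is entire in $\mu$. So an upper bound away from the walls implies the same bound on them (Section \ref{subsec:A}).
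\end{itemize}
Estimating such series through their recursion is a classical technique, see Gangolli \cite{gangolli} and \cite[\S4]{hashizume}, and so is the use of the maximum principle near singular hyperplanes. Related decompositions of $\GL(n)$ Whittaker functions, obtained by contour shifts, appear in the work of Jana and Nelson \cite{jn}. Our contribution is to show that these simple tools give all of Theorem \ref{thm:main}.

Besides Stirling's formula and elliptic regularity, we quote three classical facts: Jacquet's functional equation, the Gindikin--Karpelevich formula and Harish-Chandra's description of the invariant differential operators. None of these three is an estimate, and no result of \cite{clm} is used.

\subsection{Structure of the paper}

Section \ref{sec:setting} fixes the notation and states the quoted facts. The series expansion and its uniform bound are proved in Section \ref{sec:series}. Section \ref{sec:transform} deduces Theorem \ref{thm:main}.

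\section{Whittaker functions on GSp(4)}\label{sec:setting}

\subsection{The group and its roots}

Let $G=\Sp(4,\R)$ be the symplectic group of the matrix $w_0=\left(\begin{smallmatrix}&I_2\\-I_2&\end{smallmatrix}\right)$, which also represents the long Weyl element, and let $K=G\cap\SO(4)$. Every element of $G$ is uniquely a product $u\,\iota(y)k$ with $k\in K$, $y\in\R_+^2$ and
\[
u=\begin{pmatrix}1&u_1&u_2&u_4+u_1u_5\\&1&u_4&u_5\\&&1&\\&&-u_1&1\end{pmatrix},\qquad
\iota(y)=\diag\big(y_1y_2^{1/2},\,y_2^{1/2},\,y_1^{-1}y_2^{-1/2},\,y_2^{-1/2}\big).
\]
The matrices $u$ form a group $U$, with character $\psi(u)=e^{2\pi i(u_1+u_5)}$. Alongside $y$ we use the coordinates $x=(\log y_1,\log y_1y_2)$, and we write $\partial_j=\partial/\partial x_j$. With the bilinear dot product on $\C^2$, we have
\[
e^{\lambda\cdot x}=y_1^{\lambda_1+\lambda_2}y_2^{\lambda_2},\qquad dx=\frac{dy_1dy_2}{y_1y_2}.
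\]
The positive roots are $(1,0),(0,1),(1,1),(-1,1)$, with half sum $\rho=(\frac12,\frac32)$. The Weyl group $\mathcal W$ consists of the eight signed permutations of the coordinates. For a root $\alpha$ put $\mu_\alpha=2(\mu\cdot\alpha)/(\alpha\cdot\alpha)$. For the positive roots these numbers are
\[
2\mu_1,\qquad 2\mu_2,\qquad \mu_1+\mu_2,\qquad \mu_2-\mu_1.
\]
We call $\mu$ \emph{regular} if none of them vanishes. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, set
\[
\Lambda(\mu)=\prod_{\alpha>0}\Gamma_\R(1+\mu_\alpha),\qquad b(\mu)=\prod_{\alpha>0}\Gamma_\R(\mu_\alpha),\qquad \cc(\mu)=\frac{b(\mu)}{\Lambda(\mu)}.
\]
We work in the tube
\[
\Omega=\big\{\mu\in\C^2:\ |\Re\mu_1|,|\Re\mu_2|<\tfrac9{20}\big\},
\]
which contains the admissible parameters. In it we have $|\Re\mu_\alpha|<\frac9{10}$, so Stirling's formula gives
\begin{equation}\label{eq:csize}
|\cc(\mu)|\asymp_\delta\mathcal C(\mu)\qquad\text{if }\mu\in\Omega\text{ and }\min_{\alpha}|\mu_\alpha|\ge\delta>0.
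\end{equation}

\subsection{The Jacquet integral}

Let $h_\mu(u\,\iota(y)k)=e^{(\mu+\rho)\cdot x}$. The Gindikin--Karpelevich formula \cite[Ch.~IV, Theorem 6.14]{helgason} states that
\begin{equation}\label{eq:gk}
\int_Uh_\mu(w_0u)\,du=\cc(\mu)\qquad(0<\Re\mu_1<\Re\mu_2),
\end{equation}
with absolute convergence. Here the Haar measure is scaled so that no constant appears; its scaling does not affect Theorem \ref{thm:main}. In the same range define
\[
W_\mu(g)=\int_Uh_\mu(w_0ug)\overline{\psi(u)}\,du,\qquad \phi_\mu(x)=e^{-\rho\cdot x}\,W_\mu(\iota(y)).
\]
Jacquet \cite{jacquet} proved that $W_\mu$ continues to an entire family of smooth functions on $G$, and that
\begin{equation}\label{eq:fe}
\Lambda(w\mu)W_{w\mu}=\Lambda(\mu)W_\mu\qquad(w\in\mathcal W).
\end{equation}
For $0<\Re\mu_1<\Re\mu_2$, the substitution $u\mapsto\iota(y)u\,\iota(y)^{-1}$, dominated convergence and \eqref{eq:gk} give
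\begin{equation}\label{eq:limit}
e^{\mu\cdot x}\phi_\mu(x)=\int_Uh_\mu(w_0u)\,e^{-2\pi i(y_1u_1+y_2u_5)}\,du\longrightarrow\cc(\mu)\qquad(y_1,y_2\to0).
\end{equation}

The normalised Whittaker function of \cite{clm} is
\begin{equation}\label{eq:normalised}
\widetilde W_\mu(y)=\frac{\Lambda(\mu)}{\pi^2|\Lambda(i\Im\mu)|}\,W_\mu(\iota(y)).
\end{equation}
By Stirling's formula, the factor in front has size $\asymp\prod_{\alpha>0}(1+|\mu_\alpha|)^{\Re\mu_\alpha/2}$ on $\Omega$. This is $\asymp1$ for admissible $\mu$. Indeed, either $\Re\mu=0$, or $\mu=(-\sigma+it,\sigma+it)$ and the $\mu_\alpha$ are $\mp2\sigma+2it$, $2it$ and $2\sigma$. For admissible $\mu$ we therefore have
\begin{equation}\label{eq:J}
|I(\mu)|\asymp|J(\mu)|,\qquad\text{where}\quad J(\mu)=\int_{\R^2}\phi_\mu(x)F(y)e^{-\rho\cdot x}\,dx.
\end{equation}
The function $J$ is entire.

\begin{rk}
In \cite{clm} the power function is printed with $y_2^{3/2+\mu_1}$, while the completing $\Gamma$-factors there correspond to our $y_2^{3/2+\mu_2}$. By \eqref{eq:fe}, the two readings of $W_\mu$ differ by the factor $\Gamma_\R(1+\mu_2-\mu_1)/\Gamma_\R(1+\mu_1-\mu_2)$. This has size $\asymp1$ for admissible $\mu$, so the theorem is the same for both.
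\end{rk}

\subsection{Differential equations}

Let $p_2(\xi)=\xi_1^2+\xi_2^2$ and $p_4(\xi)=\xi_1^2\xi_2^2$. By the Harish-Chandra isomorphism \cite[Ch.~II, \S5]{helgason}, there are commuting invariant differential operators $D_2,D_4$ on $G/K$, of orders $2$ and $4$, with $D_rh_\mu=p_r(\mu)h_\mu$. Being an integral of left translates of $h_\mu$, the function $W_\mu$ satisfies the same equations, and by continuation it does so for all $\mu$.

Identify $G/K$ with the group $U\iota(\R_+^2)$. Then $D_r$ is a polynomial of degree $r$ in $\partial_1,\partial_2$ and the left-invariant vector fields $E_\alpha$ given by the standard root vectors, which we order with the $E_\alpha$ on the left. In particular $D_2$ is the shifted Laplacian $p_2(\partial-\rho)+\sum_{\alpha>0}(\alpha\cdot\alpha)E_\alpha^2$.

On functions of the form $\psi(u)e^{\rho\cdot x}\phi(x)$, the two simple root vectors act as multiplication by $2\pi iy_1$ and $2\pi iy_2$, and the other two act as zero. So $D_2,D_4$ act on $\phi$ through commuting operators
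\begin{equation}\label{eq:toda}
H_2=p_2(\partial)-4\pi^2(y_1^2+2y_2^2),\qquad H_4=p_4(\partial)+\sum_{m\ne0}y^mq_m(\partial).
\end{equation}
Here $y^m=y_1^{m_1}y_2^{m_2}$ with $m\in\Z_{\ge0}^2$, the sum is finite, and the $q_m$ are polynomials of degree less than $4$. The term free of $y$ is $p_4(\partial)$ because every $E_\alpha$ kills $h_\mu$. We never need to know the $q_m$. In summary,
\[
\phi_\mu\in\mathcal E_\mu:=\{\phi\in C^\infty(\R^2):\ H_2\phi=p_2(\mu)\phi,\ H_4\phi=p_4(\mu)\phi\},
\]
and $\mathcal E_{w\mu}=\mathcal E_\mu$ for all $w\in\mathcal W$.

\section{Series expansion of the Whittaker function}\label{sec:series}

\subsection{A uniform bound for the power series}

Let $\lambda\in\Omega$. We look for a solution of $H_2M=p_2(\lambda)M$ of the form
\[
M_\lambda(x)=e^{-\lambda\cdot x}\sum_{m\in\Z_{\ge0}^2}a_m(\lambda)y^m,\qquad a_0=1.
\]
We have $y^m=e^{n\cdot x}$ with $n=(m_1-m_2,m_2)$. The equation is thus equivalent to
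\begin{equation}\label{eq:rec}
\big(n\cdot(n-2\lambda)\big)\,a_m=4\pi^2\big(a_{m-(2,0)}+2a_{m-(0,2)}\big),
\end{equation}
where coefficients with a negative index are zero. Since the $n_j$ are integers and $m_1+m_2=n_1+2n_2\le\sqrt5\,|n|$, we have
\begin{equation}\label{eq:divisor}
\Re\big(n\cdot(n-2\lambda)\big)\ge\sum_{j}\big(n_j^2-\tfrac9{10}|n_j|\big)\ge\frac{|n|^2}{10}\ge\frac{(m_1+m_2)^2}{50}.
\end{equation}
Hence \eqref{eq:rec} determines all the $a_m$ from $a_0$, and they are holomorphic on $\Omega$.

\begin{lem}\label{lem:series}
Let $B\ge1$. Uniformly for $\lambda\in\Omega$ and $0<y_1,y_2\le B$, we have
\[
\sum_{m\ne0}|a_m(\lambda)|\,y^m\ll_B\frac{y_1^2}{1+|\lambda_1|}+\frac{y_2^2}{1+|\lambda_2-\lambda_1|}.
\]
The series $\sum a_m(\lambda)y^m$ converges locally uniformly on $\Omega\times\C^2$.
\end{lem}

\begin{proof}
Put $S_k=\sum_{m_1+m_2=k}|a_m|y^m$. By \eqref{eq:rec} and \eqref{eq:divisor}, $S_k\le600\pi^2B^2k^{-2}S_{k-2}$ for $k\ge1$. So $S_k=0$ for odd $k$, and for $\ell\ge1$ we get
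\[
S_{2\ell}\le\frac{(150\pi^2B^2)^{\ell-1}}{\ell!^2}\,S_2,\qquad\text{where}\quad S_2=\frac{\pi^2y_1^2}{|1-\lambda_1|}+\frac{2\pi^2y_2^2}{|2+\lambda_1-\lambda_2|}.
\]
Summing over $\ell$ gives both claims.
\end{proof}

\subsection{The connection formula}

We now prove the case of Hashizume's formula that we need.

\begin{prop}\label{prop:expansion}
For regular $\mu\in\Omega$ we have
\[
\Lambda(\mu)\phi_\mu=\sum_{w\in\mathcal W}b(w\mu)M_{w\mu}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the $M_{w\mu}$ lie in $\mathcal E_\mu$.} By \eqref{eq:toda}, the function $(H_4-p_4(\lambda))M_\lambda$ is $e^{-\lambda\cdot x}$ times a power series in $y$ without constant term. It is killed by $H_2-p_2(\lambda)$, because $H_2$ and $H_4$ commute. Its coefficients therefore satisfy \eqref{eq:rec}, so they all vanish.

\emph{Step 2: the map $j:\mathcal E_\mu\to\C^8$, $\phi\mapsto(\partial_1^k\partial_2^\ell\phi(0))_{0\le k\le3,\,0\le\ell\le1}$, is injective.} We have $\xi_2^2=p_2-\xi_1^2$ and $\xi_1^4=\xi_1^2p_2-p_4$. So every monomial of degree $d$ is a linear combination of monomials $\xi_1^k\xi_2^\ell$ with $k\le3$, $\ell\le1$, and of products $qp_r$ that are homogeneous of degree $d$. For $\phi\in\mathcal E_\mu$, the equations \eqref{eq:toda} express $(qp_r)(\partial)\phi$ through derivatives of $\phi$ of order less than $d$. If $j(\phi)=0$, induction on $d$ shows that all derivatives of $\phi$ vanish at $0$. But $\phi$ is real analytic, since $H_2$ is elliptic with analytic coefficients. Thus $\phi=0$.

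\emph{Step 3: the $M_{w\mu}$ form a basis for generic $\mu$.} At $\mu=(\frac1{10},\frac4{10})$ the eight numbers $20\,w\mu\cdot\rho$ are $\pm13,\pm11,\pm7,\pm1$. So for $\mu$ in a small neighbourhood $V\subset\Omega$ of this point, the numbers $\Re(w\mu\cdot\rho)$ are distinct, and the largest belongs to $w=1$. On the ray $x=-t\rho$ we have $y=(e^{-t/2},e^{-t})$, and hence
\begin{equation}\label{eq:ray}
M_{w\mu}(-t\rho)=e^{t\,w\mu\cdot\rho}(1+o(1))\qquad(t\to+\infty).
\end{equation}
The $M_{w\mu}$ are therefore linearly independent for $\mu\in V$. By Step 2, the determinant of the eight vectors $j(M_{w\mu})$ is a holomorphic function on $\Omega$ that is not identically zero. Outside its zero set the $M_{w\mu}$ form a basis of $\mathcal E_\mu$, and by Cramer's rule
\[
\Lambda(\mu)\phi_\mu=\sum_{w\in\mathcal W}b_w(\mu)M_{w\mu}
\]
with $b_w$ meromorphic on $\Omega$.

\emph{Step 4: the coefficients.} The left side is $\mathcal W$-invariant by \eqref{eq:fe}, so $b_w(\mu)=b_1(w\mu)$. For $\mu\in V$, multiply both sides by $e^{\mu\cdot x}$, put $x=-t\rho$ and let $t\to+\infty$. By \eqref{eq:limit} and \eqref{eq:ray} we find $b_1(\mu)=\Lambda(\mu)\cc(\mu)=b(\mu)$. As $\Omega$ is connected, $b_1=b$ throughout. This proves the formula on a dense subset of $\Omega$, and by continuity at every regular point.
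\end{proof}

\section{Size of the spectral transform}\label{sec:transform}

\subsection{The eight terms}

Insert Proposition \ref{prop:expansion} into \eqref{eq:J}. For regular $\mu\in\Omega$ this gives
\begin{equation}\label{eq:eight}
J(\mu)=\cc(\mu)\sum_{w\in\mathcal W}\gamma_w(\mu)L(w\mu),
\end{equation}
where
\[
L(\lambda)=\int_{\R^2}M_\lambda(x)F(y)e^{-\rho\cdot x}\,dx,\qquad
\gamma_w(\mu)=\frac{b(w\mu)}{b(\mu)}=\prod_{\alpha>0,\ w\alpha<0}\frac{\Gamma_\R(-\mu_\alpha)}{\Gamma_\R(\mu_\alpha)}.
\]
Write $\tau=(\tau_1,\tau_2)$, which lies in the closed chamber $\{\nu\in\R^2:0\le\nu_1\le\nu_2\}$, and put
\[
d(\lambda)=1+|\tau-\Im\lambda|,\qquad X(\lambda)=X_1^{2+\Re(\lambda_1+\lambda_2)}X_2^{3/2+\Re\lambda_2}.
\]

\begin{lem}\label{lem:L}
For $\lambda\in\Omega$ and $N\ge0$ we have $L(\lambda)\ll_NX(\lambda)d(\lambda)^{-N}$. Moreover, there is $c\in(0,1)$, depending only on $f$, such that $|L(\lambda)|\asymp X(\lambda)$ whenever
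\begin{equation}\label{eq:near}
\max_j|\Im\lambda_j-\tau_j|\le c\qquad\text{and}\qquad E(\lambda):=\frac1{1+|\lambda_1|}+\frac{X_2^{-2}}{1+|\lambda_2-\lambda_1|}\le c.
\end{equation}
\end{lem}

\begin{proof}
Choose $B\ge2$ so that $f$ is supported in $[1/B,B]$, and let $\hat f(s)=\int_0^\infty f(v)v^{s-1}dv$. Put
\[
s_1=i(\tau_1+\tau_2)-\lambda_1-\lambda_2-2,\qquad s_2=i\tau_2-\lambda_2-\tfrac32.
\]
Then $|\Re s_j|\le3$, $|X_1^{-s_1}X_2^{-s_2}|=X(\lambda)$ and $1+|\Im s_1|+|\Im s_2|\asymp d(\lambda)$. Integrating the series term by term, we get
\[
L(\lambda)=X_1^{-s_1}X_2^{-s_2}\sum_ma_m(\lambda)X_1^{-m_1}X_2^{-m_2}\hat f(s_1+m_1)\hat f(s_2+m_2).
\]
Partial integration gives $\hat f(s+k)\ll_NB^k(1+|\Im s|)^{-N}$, uniformly for $|\Re s|\le3$ and $k\ge0$. Lemma \ref{lem:series} with $y_j=B/X_j$ now yields
\[
L(\lambda)=X_1^{-s_1}X_2^{-s_2}\Big(\hat f(s_1)\hat f(s_2)+O_N\big(E(\lambda)d(\lambda)^{-N}\big)\Big).
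\]
Since $E(\lambda)\le2$, the upper bound follows. For the lower bound, recall that $f$ is nonnegative and nonzero, so that
\[
\Re\hat f(s)=\int_{1/B}^Bf(v)v^{\Re s}\cos(\Im s\,\log v)\frac{dv}v\gg1\qquad\Big(|\Re s|\le3,\ |\Im s|\le\frac1{\log B}\Big).
\]
Under \eqref{eq:near} with $c\le1/(2\log B)$, the main term in the bracket is $\gg1$ independently of $c$, and the error term is $O(c)$. It remains to take $c$ small enough.
\end{proof}

The factors $\gamma_w(\mu)$ have modulus $1$ when $\Re\mu=0$, but otherwise they can grow like a power of $|\mu|$. The next lemma shows that the decay of $L$ absorbs this growth.

\begin{lem}\label{lem:weyl}
Let $\mu\in\Omega$ be regular, with $\Im\mu$ within distance $\frac12$ of the closed chamber, and let $w\in\mathcal W$. Then $d(\mu)\le2d(w\mu)$, and
\begin{equation}\label{eq:inversion}
1+|\mu_\alpha|\ll d(w\mu)\qquad\text{if }\alpha>0\text{ and }w\alpha<0.
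\end{equation}
Moreover, for every $N\ge0$ we have
\begin{equation}\label{eq:term}
\gamma_w(\mu)L(w\mu)\ll_NX(w\mu)\,d(w\mu)^{-N}.
\end{equation}
\end{lem}

\begin{proof}
Choose $\nu$ in the chamber with $|\Im\mu-\nu|\le\frac12$. The rearrangement inequality gives $\tau\cdot w\nu\le\tau\cdot\nu$, that is, $|\tau-\nu|\le|\tau-w\nu|$. Hence $d(\mu)\le d(w\mu)+1\le2d(w\mu)$.

Next let $\alpha$ and $\beta=-w\alpha$ be positive roots. Since $\nu_\alpha\ge0$ and $\tau_\beta\ge0$, we have
\[
-1\le\Im\mu_\alpha\le\tau_\beta+\Im\mu_\alpha=(\tau-\Im w\mu)_\beta\le2d(w\mu),
\]
which proves \eqref{eq:inversion}.

Finally, $\Gamma_\R(-s)/\Gamma_\R(s)$ is holomorphic for $|\Re s|\le\frac9{10}$, and is $\ll1+|s|$ there by Stirling's formula. So \eqref{eq:inversion} gives $\gamma_w(\mu)\ll d(w\mu)^4$, and \eqref{eq:term} follows from Lemma \ref{lem:L}.
\end{proof}

We now prove Theorem \ref{thm:main}. By \eqref{eq:J} we may replace $I$ with $J$.

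\subsection{Decay}\label{subsec:A}

Let $X_1=X_2=1$ and let $\mu$ be admissible, possibly on a wall. Consider the complex line $\mu'=\mu+z\rho$, $z\in\C$. As $\rho_\alpha\ge1$ for $\alpha>0$, we have $|\mu'_\alpha|\ge|z-z_\alpha|$, where $z_\alpha=-\mu_\alpha/\rho_\alpha$. Each of the four points $z_\alpha$ is at distance less than $1/400$ from at most one of the five circles
\[
|z|=k/200,\qquad k=1,\dots,5.
\]
So on one of these circles we have $|\mu'_\alpha|\ge1/400$ for all $\alpha$.

On that circle $\mu'\in\Omega$, because $\frac9{22}+\frac3{80}<\frac9{20}$, and also $|\mu'-\mu|\le\frac12$. By \eqref{eq:eight}, \eqref{eq:csize} and Lemma \ref{lem:weyl}, we have there
\[
J(\mu')\ll\mathcal C(\mu')\,d(\mu')^{-A}\ll\mathcal C(\mu)\,d(\mu)^{-A}.
\]
The function $z\mapsto J(\mu+z\rho)$ is entire, so by the maximum principle the last bound also holds at $z=0$. This proves (A).

\subsection{Localisation}

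Assume the hypotheses of (B), with $c$ as in Lemma \ref{lem:L}, and put $T=\min(\tau_1,\tau_2-\tau_1)$. For large $T$ we have $|\mu_\alpha|\gg T$ for all $\alpha$. Every $w\ne1$ makes some positive root negative, so $d(w\mu)\gg T$ by \eqref{eq:inversion}. Hence \eqref{eq:eight} and \eqref{eq:term} give
\[
J(\mu)=\cc(\mu)\big(L(\mu)+O(T^{-1})\big).
\]
Since $E(\mu)\ll T^{-1}$, Lemma \ref{lem:L} shows that $|L(\mu)|\asymp1$ for large $T$. Together with \eqref{eq:csize}, this proves (B).

\subsection{Amplification}

Assume the hypotheses of (C), with the same $c$. Then $\mu=(-\sigma+it,\sigma+it)$ with $|\sigma|=R(\mu)$ and $|t-T|\le c$. By \eqref{eq:fe} and \eqref{eq:normalised}, exchanging $\mu_1$ and $\mu_2$ does not change $I(\mu)$. So we may assume $\sigma=R(\mu)\ge\varepsilon$. Then $|\mu_\alpha|\ge2\varepsilon$ for all $\alpha$, and
\[
X(\mu)=X_1^2X_2^{3/2+R(\mu)}.
\]
If $w$ is the exchange of the two coordinates, then $X(w\mu)=X_2^{-2\sigma}X(\mu)$. For the other six elements $w\ne1$, the vector $\Im w\mu$ has a coordinate equal to $-t$, so $d(w\mu)\ge T$. For these we also have $X(w\mu)\le X_1X(\mu)\ll T^AX(\mu)$. Thus \eqref{eq:eight} and \eqref{eq:term}, with $N=A+1$, give
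\[
J(\mu)=\cc(\mu)\Big(L(\mu)+O\big((X_2^{-2\varepsilon}+T^{-1})X(\mu)\big)\Big).
\]
Since $E(\mu)\ll T^{-1}+X_2^{-2}$, Lemma \ref{lem:L} shows that $|L(\mu)|\asymp X(\mu)$ for large $T$ and $X_2$, and this dominates the error term. Together with \eqref{eq:csize}, this proves (C) and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
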